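# The integral KLM regulator via an elementary moving lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Li proved that the Kerr–Lewis–Müller-Stach formula defines a regulator on higher Chow groups with integer coefficients. We give a short proof. One explicit polynomial self-map of affine space and one dimension count show that, over $\mathbb C$, the cycles in good position for the branch cuts compute the higher Chow groups integrally. This was previously known only rationally, and Li's theorem follows from it at once. We also recover Li's formula with perturbed branch cuts.

## 1. Introduction

Let $X$ be a smooth quasi-projective variety over a field $k\subset\mathbb C$, and let $Z^p(X,\bullet)$ be Bloch's cubical complex, with homology $\mathrm{CH}^p(X,n)$. As in [Li], $H_{\mathscr D}$ denotes the analytic Deligne cohomology of $X(\mathbb C)$.

### Known results

Bloch [Bl1] defined cycle maps to Deligne cohomology abstractly. Kerr, Lewis and Müller-Stach [KLM] gave an explicit map of complexes
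$$\mathcal R\colon Z^p_{\mathbb R}(X,\bullet)\longrightarrow C_{\mathscr D}^{2p-\bullet}(X,\mathbb Z(p))$$
on the subcomplex of cycles in good position for the branch cuts of the logarithm. They asserted that $Z^p_{\mathbb R}\subset Z^p$ is a quasi-isomorphism, but the argument was incorrect (see [KLi, §3]). Kerr and Lewis [KL, Lemma 8.14] proved the assertion with rational coefficients, using $K$-theory. This gives a rational regulator.

Li [Li] obtained an integral regulator without a moving lemma, in four steps:

1. pass to Bloch's normalized complex;
2. exhaust it by subcomplexes adapted to independently rotated cuts;
3. compare different rotations by a homotopy in a double complex of currents;
4. take a direct limit.

Kerr and Li [KLi, §4] list two more direct strategies: proving an integral moving lemma, and extending $\mathcal R$ to all of $Z^p(X,\bullet)$. They call both "probably too naive".

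Dos Santos, Hardt and Lima-Filho [DHL] construct an integral regulator to Deligne–Beilinson cohomology by a different, simplicial formula. They use Suslin's equidimensionality theorem and develop a theory of transforms of currents.

### Results

The projector $q$ and the polynomial maps $\phi_a$ below are given explicitly in (1) and (3).

**Theorem A.** *For every $k\subset\mathbb C$ there is a homomorphism*
$$\mathrm{AJ}_{\mathbb Z}\colon \mathrm{CH}^p(X,n)\longrightarrow H^{2p-n}_{\mathscr D}(X,\mathbb Z(p))$$
*with the following properties.*

*(a) If $Z\in Z^p_{\mathbb R}(X,n)$ is closed, then $\mathrm{AJ}_{\mathbb Z}[Z]=[\mathcal R(Z)]$. In particular, $\mathrm{AJ}_{\mathbb Z}$ lifts the rational regulator.*

*(b) If $Z\in Z^p(X,n)$ is closed, then $\mathrm{AJ}_{\mathbb Z}[Z]=[\mathcal R(\phi_a^*qZ)]$ for generic complex parameters $a$.*

*(c) $\mathrm{AJ}_{\mathbb Z}$ is induced by a map of complexes $\widetilde{\mathcal R}$ on all of $Z^p(X,\bullet)$ that extends $\mathcal R$.*

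The existence of $\mathrm{AJ}_{\mathbb Z}$, with an explicit formula and with (a) for normalized cycles, is Li's main theorem [Li, §7]. Property (a) for arbitrary closed cycles in $Z^p_{\mathbb R}$, and properties (b) and (c), go beyond it. Theorem A follows from the integral moving lemma, which to my knowledge has not been proved before.

**Theorem B.** *If $k\not\subset\mathbb R$, for example if $k=\mathbb C$, then $Z^p_{\mathbb R}(X,\bullet)\subset Z^p(X,\bullet)$ is a quasi-isomorphism with integer coefficients.*

Both theorems are proved in §3. The proof uses none of Li's four steps, no $K$-theory, no earlier moving lemma and no new calculation with currents. Its only analytic input is that $\mathcal R$ is a map of complexes, which is also Li's starting point.

The last two sections are not needed for these proofs. Section 4 shows that the hypothesis on $k$ in Theorem B is sharp. Section 5 recovers Li's rotated-cut formula and his two technical theorems.

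The idea of pulling cycles back along polynomial maps compatible with faces is Suslin's [Su]; see [KM] for a cubical version. The dimension count is modelled on the one for a general translate [Kl]. No result of these papers is used.

## 2. Notation and quoted facts

### Cycles

We may assume that $X$ is equidimensional. Put $r=\dim_{\mathbb C}X(\mathbb C)-p$. From now on, $\dim$ means the **real** dimension of a semialgebraic set of complex points, with $\dim\emptyset=-\infty$. We omit $\mathrm{id}_X$ from the notation for maps.

The coordinate $t=z/(z-1)$ identifies $\mathbb P^1\setminus\{1\}$ with $\mathbb A^1$. The faces $z=0,\infty$ become $t=0,1$, and the cut $z\in[-\infty,0]$ becomes $I=[0,1]$.

A *cell* is a product $S_1\times\dots\times S_n\subset\mathbb C^n$ in which each factor is $\{0\}$, $\{1\}$, $I$ or $\mathbb C$, and no factor $\mathbb C$ precedes a factor $I$. A *face* is a cell with no factor $I$.

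A closed algebraic set $V\subset X\times\mathbb A^n$ *meets* a semialgebraic set $S\subset\mathbb C^n$ *properly* if
$$\dim\bigl(V\cap(X\times S)\bigr)\le\dim S+2r .$$
Call $V$ *admissible* if it meets all faces properly, and *good* if it meets all cells properly. The latter is the condition of [KLM, §5.4] and [Li, §2.2]. We apply these words to a cycle $Z$ through its support $|Z|$.

Let $c(n)\supset c_{\mathbb R}(n)$ be the groups of admissible and of good cycles of codimension $p$ on $X\times\mathbb A^n$. Let $\partial_i^e$ be restriction to $t_i=e$, for $e=0,1$, and let $\pi_i$ be the projection forgetting $t_i$. Inserting a factor $\{e\}$ in a cell, or deleting any factor, gives a cell. Hence $\partial_i^e$ and $\pi_i^*$ preserve good cycles.

Both $c$ and $c_{\mathbb R}$ are complexes under $\partial=\sum_i(-1)^{i-1}(\partial_i^0-\partial_i^1)$. The degenerate subcomplex is $c_{\deg}=\sum_i\operatorname{im}\pi_i^*$, and by definition
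$$Z^p(X,\bullet)=c/c_{\deg},\qquad Z^p_{\mathbb R}(X,\bullet)=c_{\mathbb R}/(c_{\mathbb R}\cap c_{\deg}).$$

The operators $\pi_i^*\partial_i^0$ are commuting idempotents. So
$$q=\prod_{i=1}^n(1-\pi_i^*\partial_i^0)\tag{1}$$
is a projector onto the subcomplex $c_0=\bigcap_i\ker\partial_i^0$, with kernel $c_{\deg}$. It preserves $c_{\mathbb R}$, and so identifies
$$Z^p(X,\bullet)=c_0,\qquad Z^p_{\mathbb R}(X,\bullet)=c_0\cap c_{\mathbb R}.$$
In particular, $Z^p/Z^p_{\mathbb R}$ is a direct summand of the complex $c/c_{\mathbb R}$.

### Two textbook facts

**(D) Fibre dimension** [vdD, Ch. 4, §1]. Let $g\colon E\to B$ be a semialgebraic map. The set $B_j$ of points whose fibre has dimension $j$ is semialgebraic, and $\dim g^{-1}(B_j)=\dim B_j+j$.

In a real vector space $B$, *generic* means outside a semialgebraic set of smaller dimension. A finite union of such sets is nowhere dense. By (D), the generic fibre of $g$ has dimension at most $\dim E-\dim B$.

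**(P) Pull-back** [Fu, §§6.6, 8.1]. Let $f\colon Y'\to Y$ be a morphism of smooth varieties. Suppose that a closed set $V\subset Y$ and its preimage $f^{-1}V$ both have codimension at least $p$. Then there is an additive pull-back $f^*$ from codimension $p$ cycles supported on $V$ to those supported on $f^{-1}V$. It does not depend on $V$, and it includes flat pull-back and restriction to faces. If $(fg)^{-1}V$ also has codimension at least $p$, then $(fg)^*=g^*f^*$.

### The KLM map

The complex $C^\bullet_{\mathscr D}(X,\mathbb Z(p))$ computes Deligne cohomology. In degree $m$ it consists of triples $(T,\Omega,R)$ of currents on $X(\mathbb C)$. Here $T$ is a locally finite $\mathbb Z(p)$-chain of codimension $m$, $\Omega\in F^p$ has degree $m$, and $R$ has degree $m-1$. The differential is $D(T,\Omega,R)=(-dT,-d\Omega,dR-\Omega+T)$.

Let $\ell_j=\log z_j$ be the principal branch and let $\omega_j=dz_j/z_j$. Let $\tau_j$ be integration over the cut, oriented so that $d\ell_j=\omega_j-2\pi\mathrm i\,\tau_j$. For a good cycle $Z$, write $\langle\eta\rangle_Z$ for the current obtained by restricting $\eta$ to $Z$ and pushing forward to $X$. Set
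$$\mathcal R(Z)=(-2\pi\mathrm i)^{p-n}\Bigl((2\pi\mathrm i)^n\langle\tau_1\cdots\tau_n\rangle_Z,\ \langle\omega_1\cdots\omega_n\rangle_Z,\ \sum_{j=1}^n(-2\pi\mathrm i)^{j-1}\langle\tau_1\cdots\tau_{j-1}\ell_j\,\omega_{j+1}\cdots\omega_n\rangle_Z\Bigr).\tag{2}$$

**(K) The KLM Stokes formula** [KLM, (5.5) and §5.5]. For good $Z$, the triple $\mathcal R(Z)$ is a well-defined element of $C^{2p-n}_{\mathscr D}(X,\mathbb Z(p))$. It vanishes if $Z$ is degenerate, and $D\mathcal R(Z)=\mathcal R(\partial Z)$.

In [KLM] this is written for projective $X$. The calculation is local on $X(\mathbb C)$, and applies over any open set above which $Z$ is good. For quasi-projective $X$ see also [We]; this is the form in which [Li, (1.3)] quotes it. The sources differ in their sign conventions, which does not affect our arguments. We do not use the moving lemma asserted in [KLM].

## 3. Proofs of Theorems A and B

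Fix $n$, and let $A=\mathbb C^1\times\mathbb C^2\times\dots\times\mathbb C^n$, with points $a=(a_1,\dots,a_n)$, $a_j\in\mathbb C^j$. For $m\le n$ and $\emptyset\ne J\subset\{1,\dots,m\}$, let $a_J\in\mathbb C^m$ have the entries of $a_{|J|}$, in order, in the positions $J$, and zeros elsewhere. Define $\phi_a\colon\mathbb A^m\to\mathbb A^m$ and $H_a\colon\mathbb A^{m+1}\to\mathbb A^m$ by
$$\phi_a(t)=t+\sum_{J\ne\emptyset}\Bigl(\prod_{j\in J}t_j(1-t_j)\Bigr)a_J,\qquad H_a(t,s)=\phi_{sa}(t).\tag{3}$$
For example, with $b_j=t_j(1-t_j)$,
$$\phi_a(t_1,t_2)=(t_1+a_{11}b_1+a_{21}b_1b_2,\ \ t_2+a_{11}b_2+a_{22}b_1b_2).$$

Clearly $H_a(\cdot,0)=\mathrm{id}$ and $H_a(\cdot,1)=\phi_a$. We need two more properties.

**(F1)** *The maps $\phi_a$, and hence the maps $H_a$, commute with the face inclusions $t_i=e$.*

Indeed, on $t_i=e$ the terms with $i\in J$ vanish. The other terms leave $t_i$ unchanged and give formula (3) in the remaining variables.

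**(F2)** *For fixed $t\in\mathbb C^m$, the map $a\mapsto\phi_a(t)$ is an affine surjection from $A$ onto the smallest face containing $t$.*

Indeed, let $K=\{j:t_j\ne0,1\}$. Only subsets $J\subset K$ contribute, so the image lies in that face. If $K\neq\emptyset$, the free vector $a_{|K|}$ occurs only in the term $J=K$, and its coefficient is nonzero.

**Lemma 1.** *Let $V\subset X\times\mathbb A^m$ be admissible. Let $S$ be a semialgebraic set, with semialgebraic maps $t\colon S\to\mathbb C^m$ and $s\colon S\to\mathbb C\setminus\{0\}$. Then for generic $a\in A$,*
$$\dim\{(x,u)\in X\times S:\ (x,\phi_{s(u)a}(t(u)))\in V\}\le\dim S+2r .$$

*Proof.* Let $E$ be the set of all $(x,u,a)\in X\times S\times A$ satisfying the displayed condition. Fix $u$. By (F2), the map $a\mapsto\phi_{s(u)a}(t(u))$ is an affine surjection onto a face $F$. So the fibre of $E$ over $u$ is the product of $V\cap(X\times F)$ with an affine space of dimension $\dim A-\dim F$. Since $V$ is admissible, this fibre has dimension at most $\dim A+2r$.

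By (D), $\dim E\le\dim S+\dim A+2r$. By (D) again, the generic fibre of $E\to A$ has dimension at most $\dim S+2r$. ∎

**Corollary 2.** *Let $V\subset X\times\mathbb A^m$ be admissible, and let $S\subset\mathbb C^m$ and $S'\subset\mathbb C$ be semialgebraic. For generic $a$:*

*(i) $\phi_a^{-1}V$ meets $S$ properly;*

*(ii) if $V$ meets $S$ properly, then $H_a^{-1}V$ meets $S\times S'$ properly.*

*In particular, for generic $a$, the set $\phi_a^{-1}V$ is good, $H_a^{-1}V$ is admissible, and $H_a^{-1}V$ is good if $V$ is good.*

*Proof.* For (i), take $s=1$ in Lemma 1. For (ii), Lemma 1 handles $S\times(S'\setminus\{0\})$, and on $S\times\{0\}$ the map $H_a$ is the identity. Finally, there are finitely many cells, and each cell (or face) of $\mathbb C^{m+1}$ has the form $S\times S'$ with $S$ a cell (or face) of $\mathbb C^m$. ∎

**Proof of Theorem B.** Since $Z^p/Z^p_{\mathbb R}$ is a direct summand of $c/c_{\mathbb R}$, it suffices to show that $c/c_{\mathbb R}$ is acyclic. Let $Z\in c(n)$ have good boundary $\partial Z$.

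A subfield of $\mathbb C$ not contained in $\mathbb R$ is dense. So we can choose $a$, with entries in $k$, such that the last assertion of Corollary 2 holds for both $|Z|$ and $|\partial Z|$. Then $H_a^*Z$ is admissible, while $\phi_a^*Z$ and $H_a^*\partial Z$ are good.

Because $|Z|$ and $H_a^{-1}|Z|$ are admissible, (P) applies to the composite of $H_a$ with each face inclusion. With (F1) it gives
$$\partial_i^eH_a^*Z=H_a^*\partial_i^eZ\quad(i\le n),\qquad \partial^0_{n+1}H_a^*Z=Z,\qquad\partial^1_{n+1}H_a^*Z=\phi_a^*Z.$$
Therefore
$$\partial H_a^*Z=H_a^*\partial Z+(-1)^n(Z-\phi_a^*Z).\tag{4}$$
So $Z$ is a boundary modulo good cycles. ∎

**Proof of Theorem A.** Extension of scalars to $\mathbb C$ commutes with $\partial$, $q$ and $\mathcal R$, and it preserves good cycles. By Theorem B over $\mathbb C$ and by (K), we can define $\mathrm{AJ}_{\mathbb Z}$ as the composite
$$\mathrm{CH}^p(X,n)\longrightarrow\mathrm{CH}^p(X_{\mathbb C},n)\cong H_n\bigl(Z^p_{\mathbb R}(X_{\mathbb C},\bullet)\bigr)\xrightarrow{\ \mathcal R\ }H^{2p-n}_{\mathscr D}(X,\mathbb Z(p)).$$

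Part (a) holds by construction. The rational regulator is defined by the same formula on good representatives, so $\mathrm{AJ}_{\mathbb Z}$ lifts it.

For (b), we have $\partial qZ=0$ in $c$. By (4), $qZ$ is homologous to the good cycle $\phi_a^*qZ$ for generic $a$.

For (c), work over $\mathbb C$. In each degree, $c/c_{\mathbb R}$ is free on the admissible subvarieties that are not good. So its summand $Z^p/Z^p_{\mathbb R}$ is an acyclic complex of free abelian groups, that is, a direct sum of complexes $\mathbb Z\xrightarrow{=}\mathbb Z$. Hence $Z^p\to Z^p/Z^p_{\mathbb R}$ splits as a map of complexes, and there is a chain retraction $\rho\colon Z^p\to Z^p_{\mathbb R}$. Let $\widetilde{\mathcal R}$ be extension of scalars followed by $\mathcal R\rho$. ∎

## 4. An example, and real fields

Let $X$ be a point, $p=n=1$, and $Z=\{t_0\}$ with $0<t_0<1$. This cycle lies on the cut. Its pull-back $\phi_a^*Z$ is the divisor of $g(t)=t+at(1-t)-t_0$, which misses $I$ if $a\notin\mathbb R$. The $z$-coordinates of the two roots satisfy $z'z''=g(0)/g(1)=z(t_0)$. So $\mathrm{AJ}_{\mathbb Z}[Z]=\log z'+\log z''$ is a logarithm of $z(t_0)$, as expected.

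Theorem B fails for every $k\subset\mathbb R$. The standard isomorphism $\mathrm{CH}^1(k,1)\cong k^\times$ sends a closed point $P$ to $N_{k(P)/k}\,z(P)$. If $P$ is good, no conjugate of $z(P)$ is a negative real number, so this norm is positive. Thus $-1$ has no good representative over $k$.

For $k\subset\mathbb R$, however, the homology of $Z^p/Z^p_{\mathbb R}$ is always killed by $2$. Cells are stable under complex conjugation, so pull-back and push-forward along $X_{k(\mathrm i)}\to X$ preserve good cycles. Their composite is multiplication by $2$, and Theorem B applies over $k(\mathrm i)$. This sharpens the Kerr–Lewis lemma.

## 5. Rotated cuts

Let $\epsilon\in(-\pi,\pi)^n$. In the $j$-th coordinate, replace the cut by the ray $\arg z_j=\pi-\epsilon_j$, which is a semialgebraic arc from $t_j=0$ to $t_j=1$. Use the branch of $\log z_j$ that vanishes at $z_j=1$. These replacements define *$\epsilon$-cells*, *$\epsilon$-good* cycles and, through (2), triples $\mathcal R^\epsilon(Z)$. Write $\epsilon\setminus i$ for $\epsilon$ with its $i$-th entry deleted.

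Following [Li], for $0<\varepsilon\le\pi$ let $B_\varepsilon$ be the set of infinite sequences with
$$0<\epsilon_1<\varepsilon,\qquad 0<\epsilon_{j+1}<\exp(-1/\epsilon_j).$$
In degree $n$ we use the first $n$ entries. The normalized complex $\mathscr N\subset c_0$ is defined in degree $n$ by $\partial^1_iZ=0$ for $i<n$. Let $\mathscr N_\varepsilon\subset\mathscr N$ be the subcomplex of cycles that are $\epsilon$-good for all $\epsilon\in B_\varepsilon$.

**Theorem C.**

*(i) $\bigcup_\varepsilon\mathscr N_\varepsilon=\mathscr N$.*

*(ii) For every $\epsilon\in B_\varepsilon$, the map $\mathcal R^\epsilon$ is a map of complexes on $\mathscr N_\varepsilon$, integrally homotopic to the restriction of $\widetilde{\mathcal R}$.*

This contains Theorems 1.1 and 1.2 of [Li]. It also gives $\mathrm{AJ}_{\mathbb Z}[Z]=[\mathcal R^\epsilon(Z)]$ for every closed normalized $Z$ and all $\epsilon\in B_\varepsilon$, once $\varepsilon$ is small. That formula is Li's definition of the regulator, so the two regulators coincide.

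*Proof of (i).* Let $Z\in c(n)$ and put $u_j=\tan(\epsilon_j/2)$. Split each arc into its endpoints and its interior. This divides the $\epsilon$-cells into pieces. Each piece is cut out of a face $F$ by the conditions $\arg z_j=\pi-\epsilon_j$, for $j$ in some set $K$ of free coordinates of $F$. It has dimension $\dim F-|K|$.

As $\epsilon$ varies, these pieces are the fibres of the semialgebraic map $(u_j)_{j\in K}$ from an open subset of $F$ to $\mathbb R^K$. Applying (D) to the part of $|Z|\cap(X\times F)$ over this open subset shows that $|Z|$ meets the generic piece properly. A semialgebraic set of positive codimension lies in a hypersurface. Hence there is a nonzero polynomial $G$ such that $Z$ is $\epsilon$-good whenever $G(u_1,\dots,u_n)\ne0$.

As $\varepsilon\to0$, we have $u_1\to0$ and $u_{j+1}/u_j^N\to0$ for every $N$, uniformly on $B_\varepsilon$. So the term of $G$ whose exponent vector $(\alpha_n,\dots,\alpha_1)$ is lexicographically least dominates the sum of the others. Thus $G$ has no zero on $B_\varepsilon$ for small $\varepsilon$. ∎

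For (ii), we first deduce the Stokes formula for rotated cuts from (K).

**Lemma 3.** *If $Z$ is $\epsilon$-good, then $\mathcal R^\epsilon(Z)$ is defined and*
$$D\mathcal R^\epsilon(Z)=\sum_i(-1)^{i-1}\mathcal R^{\epsilon\setminus i}(\partial_i^0Z-\partial_i^1Z).$$

*Proof.* Regard $Z$ as a cycle over $Y=X\times(\mathbb P^1)^n$ through $(x,z)\mapsto((x,z),z)$. Up to a common constant, the resulting triples push forward to the original ones under the proper map $Y\to X$. So it suffices to work on $Y$, over $X\times U$ for a small neighbourhood $U$ of an arbitrary point $y\in(\mathbb P^1)^n$.

Let $K=\{j:y_j\ne1,\ \epsilon_j\ne0\}$ and $\lambda_j=e^{\mathrm i\epsilon_j}$. For $j\notin K$, the rotation does not change $(\tau_j,\omega_j,\ell_j)$ on $U$. For $j\in K$, the rotated triple of $z_j$ equals the unrotated triple of $\lambda_jz_j$ minus the unrotated triple $(0,0,\log\lambda_j)$ of the constant $\lambda_j$.

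For $J\subset K$, let $Z_J$ be the graph over $Z$ of the functions
$$f_j=\lambda_j\ \ (j\in J),\qquad f_j=\lambda_jz_j\ \ (j\in K\setminus J),\qquad f_j=z_j\ \ (j\notin K),$$
omitting the points where some $f_j=1$. Over $X\times U$ it has closed support, because $z_j\ne1$ there for $j\in K$. It is good there, because its intersection with a cell embeds in the intersection of $|Z|$ with the corresponding $\epsilon$-cell.

Put $Z'=\sum_J(-1)^{|J|}Z_J$. Formula (2) is additive in each triple $(\tau_j,\omega_j,\ell_j)$, and $\partial_i^eZ_J=0$ for $i\in J$. Therefore, over $X\times U$,
$$\mathcal R^\epsilon(Z)=\mathcal R(Z'),\qquad\mathcal R^{\epsilon\setminus i}(\partial_i^eZ)=\mathcal R(\partial_i^eZ').$$
Now apply (K) to $Z'$. ∎

*Proof of Theorem C(ii).* Extend scalars to $\mathbb C$. Form the complex of cycles labelled by their cuts:
$$M_n=\bigoplus_{\epsilon\in(-\pi,\pi)^n}\{Z\in c_0(n): Z\text{ is }\epsilon\text{-good}\}.$$
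Write $[Z,\epsilon]$ for $Z$ in the summand $\epsilon$. The differential is $\partial=\sum_i(-1)^i\partial_i$, where $\partial_i[Z,\epsilon]=[\partial_i^1Z,\epsilon\setminus i]$. By Lemma 3, $\mathcal R_M[Z,\epsilon]=\mathcal R^\epsilon(Z)$ is a map of complexes. Let $\iota\colon Z^p_{\mathbb R}\to M$ attach the label $0$, and let $f\colon M\to Z^p$ forget labels.

We claim that $\iota$ is a quasi-isomorphism. It is injective on homology because $f\iota$ is, by Theorem B. For surjectivity, let $w\in M_n$ be closed, and choose $a$ generic for the finitely many cycles and cells that occur below.

*Step 1: move $w$.* Put $h[Z,\epsilon]=[H_a^*Z-\pi_{n+1}^*Z,(\epsilon,0)]$. This cycle is killed by every $\partial_i^0$, so $hw\in M_{n+1}$ by Corollary 2(ii). As in (4), $\partial hw=(-1)^n(w-\phi_a^*w)$, where $\phi_a^*$ leaves labels unchanged.

*Step 2: change the labels.* We use the standard prism operator, built from the maps that occur in Bloch's normalization [Bl2]. For $1\le l\le n$, let $\mu_l\colon\mathbb A^{n+1}\to\mathbb A^n$ be the flat map replacing $(t_l,t_{l+1})$ by $t_lt_{l+1}$. Writing $0^l$ for $l$ zeros, set
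$$P_l[Z,\epsilon]=[\mu_l^*Z,(0^l,\epsilon_l,\dots,\epsilon_n)],\qquad Q_l[Z,\epsilon]=[Z,(0^l,\epsilon_{l+1},\dots,\epsilon_n)],\qquad Q_0=\mathrm{id}.$$
Each $\partial_i^0\mu_l^*Z$ is a pull-back of some $\partial_j^0Z$, so $\mu_l^*$ preserves $c_0$. Lemma 1, with $t=\mu_l$ and $s=1$, then shows that $P_l\phi_a^*w\in M_{n+1}$. Setting $t_i=1$ gives
$$\partial_iP_l=\begin{cases}P_{l-1}\partial_i,&i<l,\\ Q_{l-1},&i=l,\\ Q_l,&i=l+1,\\ P_l\partial_{i-1},&i>l+1.\end{cases}$$
Hence $P=\sum_l(-1)^lP_l$ satisfies $\partial P+P\partial=Q_0-Q_n$. So $w$ is homologous to $Q_n\phi_a^*w$, all of whose labels are $0$. This proves the claim.

A quasi-isomorphism between bounded-below complexes of free abelian groups is a homotopy equivalence. Since $\mathcal R_M\iota=\mathcal R=\widetilde{\mathcal R}f\iota$, it follows that $\mathcal R_M$ is homotopic to $\widetilde{\mathcal R}f$.

Finally, fix $\epsilon\in B_\varepsilon$. A normalized cycle has boundary only in its last coordinate, so $\sigma(Z)=[Z,(\epsilon_1,\dots,\epsilon_n)]$ is a map of complexes $\mathscr N_\varepsilon\to M$. Therefore $\mathcal R^\epsilon=\mathcal R_M\sigma$ is homotopic to $\widetilde{\mathcal R}f\sigma=\widetilde{\mathcal R}|_{\mathscr N_\varepsilon}$. ∎
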